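# A common separating transform for the quantum Kowalevski and Goryachev–Chaplygin gyrostats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize Kuznetsov's simultaneous separation of the Kowalevski and Goryachev–Chaplygin gyrostats at zero area integral. One injective integral transform, with an explicit entire kernel, factorizes the joint eigenfunctions of both systems. It also covers their extensions by the terms of Chaplygin, Goryachev and Sokolov–Tsiganov.

## Introduction

A *quantum separation of variables* for two commuting operators is a transform that turns each joint eigenfunction into a product $Q_1(\nu_1)Q_2(\nu_2)$. Each factor solves an equation in one variable, with the eigenvalues as parameters [2]. We call the separation *simultaneous* if one transform does this for two different commuting pairs.

The quantum Goryachev–Chaplygin top was separated by Komarov [3] and Sklyanin [4], and a singular potential was added in [5]. The quantum Kowalevski gyrostat is integrable [6]. At zero area integral the Kowalevski top admits additional quadratic and singular potentials, and Kuznetsov and Tsiganov [7] gave a Lax operator for this family. A classical separation for the corresponding gyrostat was constructed by Tsiganov [8].

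Kuznetsov [1] found one canonical transformation that separates both classical gyrostats at zero area integral, and suggested that it might be quantized. To our knowledge this has not been done. We carry out the quantization, for a larger family than that of [1]. The Kowalevski gyrostat may carry Chaplygin's quadratic potential, its partner then carries the deformation of Sokolov and Tsiganov [9], and both may carry Goryachev's singular potential. As a consequence we prove simplicity of the joint spectra.

Section 1 defines the tops and Section 2 prepares the method. The separation is proved in Section 3 and compared with the classical one in Section 4. Section 5 treats the inverse problem, and the last section states the limits of the result.

## 1. Algebra e(3) and the quantum tops

At zero area integral e(3) acts on functions on the unit sphere, with $J=-\mathrm i\,\mathbf x\times\nabla$. Put $x=x_1+\mathrm ix_2$ and $y=x_1-\mathrm ix_2$. Fix $\kappa>0$ and write wave functions as $x_3^{\kappa-1/2}f(x,y)$. Then $f$ lies in the space $\mathcal H=L^2$ of the unit disc with weight $(1-xy)^{\kappa-1}$. The values $\kappa=\frac12$ and $\kappa=\frac32$ give the parts of $L^2(S^2)$ that are even and odd in $x_3$. Scalar products are linear in the first argument.

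For real $c$ put $\alpha_1=(\kappa+c)/2$, $\alpha_2=(\kappa-c)/2$ and
$$X=x\partial_x+\alpha_1,\quad Y=y\partial_y+\alpha_2,\quad N=X-Y,\quad R=XY-\partial_x\partial_y,\quad H_0=N^2+2R .$$
In terms of e(3),
$$N=J_3+c,\qquad 4R=J^2+\varepsilon x_3^{-2}+\tfrac14-N^2,\qquad \varepsilon=(\kappa-\tfrac12)(\kappa-\tfrac32).$$

For complex $\beta,\gamma$ define
$$\omega_+(\nu)=\beta+\gamma(2\nu+1),\quad \omega_-(\nu)=\bar\beta+\bar\gamma(2\nu-1),\quad \rho=4|\gamma|^2,\quad \sigma=2(\beta\bar\gamma+\bar\beta\gamma),$$
$$V_+=\beta x+\gamma[H_0,x]=x\,\omega_+(X)-2\gamma\partial_y,\qquad V_-=V_+^*=y\,\omega_-(-Y)+2\bar\gamma\partial_x .$$

The **Kowalevski gyrostat** is the pair
$$\begin{aligned}H&=H_0-V_+-V_-,\\ K&=R^2-[R,[R,V_++V_-]]+V_+V_--(N-\alpha_1)\big(\rho(N+\alpha_2-1)+\sigma\big).\end{aligned}\tag{1}$$
The **Goryachev–Chaplygin gyrostat** is the pair
$$\hat H=R+N(N-\alpha_1)-V_+-V_-,\qquad \hat K=R(N-\alpha_1)-[R,V_+-V_-].\tag{2}$$

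Up to additive constants,
$$\begin{aligned}2H&=J^2+(J_3+c)^2+\varepsilon x_3^{-2}-2(V_++V_-),\\ 4\hat H&=J_1^2+J_2^2+(2J_3+c-\kappa/2)^2+\varepsilon x_3^{-2}-4(V_++V_-).\end{aligned}$$
For $\gamma=0$ and $\beta=b/2$ real we have $V_++V_-=bx_1$. With $\varepsilon=0$ these are the Hamiltonians of [1], and the shift $-\kappa/2$ is a quantum correction.

In general, conjugation by the unimodular function $e^{\gamma x-\bar\gamma y}$ replaces $V_++V_-$ in $H$ by $2\operatorname{Re}(\beta x+\gamma^2x^2)$ plus a constant. This is the Kowalevski–Chaplygin potential. For real $\gamma$, the operator $4\hat H$ contains the symmetrized term $8\gamma(J_1x_3-2J_3x_1)$ of [9].

The operators $R,N$ are diagonal in the orthogonal basis of disc polynomials [10], and $x,y$ are bounded and connect only neighbouring basis vectors. Hence (1) and (2) are symmetric on the invariant domain of rapidly convergent expansions, which contains all entire functions of $x,y$. Since $V_\pm$ are bounded relative to $(1+H_0)^{1/2}$, both $H$ and $\hat H$ have compact resolvent, with eigenfunctions in this domain. Each pair commutes (we rederive this in Section 3), so each has an orthonormal basis of joint eigenfunctions.

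## 2. The method

We first move both tops to an auxiliary space, where they are built from simple difference operators.

### A normal form

The pairs $(\tau_i,L_i)$ below are realizations of the quadratic Jacobi algebra of [11].

**Lemma 1.** Let $X_i,d_i,e_i$, $i=1,2$, be two mutually commuting triples with
$$[d_i,X_i]=d_i,\quad [X_i,e_i]=e_i,\quad d_ie_i=P_i(X_i),\quad e_id_i=P_i(X_i-1),$$
where $P_i(s)=(s+a_i)(b_i+g_i(2s+1))$. Put $L_i=X_i^2+e_i$, $\tau_i=d_i+g_i$, $\eta_i=b_i(\frac12-a_i)$ and
$$\begin{aligned}H^\circ&=L_1+L_2-2\tau_1\tau_2,\\ K^\circ&=L_1L_2+(\tau_1^2-g_1^2)(\tau_2^2-g_2^2)-\tfrac12[\tau_1,L_1][\tau_2,L_2]-\tfrac12\tau_1\tau_2+\eta_1\tau_2+\eta_2\tau_1 .\end{aligned}$$
Let $n=X_1-X_2$, $r=X_1X_2-d_1d_2$, $E_1=e_1-2g_1d_2$ and $E_2=e_2-2g_2d_1$. Then
$$H^\circ=n^2+2r+E_1+E_2-2g_1g_2,\qquad K^\circ=r^2+[r,[r,E_1+E_2]]+E_1E_2+\Pi,$$
where, with $\delta=a_1-a_2-1$,
$$\Pi=g_1g_2(4n^2+4\delta n+1-a_1+3a_2-2a_1a_2)+(b_1g_2-g_1b_2)(2n+\delta)-\tfrac12b_1b_2 .$$

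*Proof.* The formula for $H^\circ$ is immediate. We have $[\tau_i,L_i]=(2X_i+1)d_i+m_i$, where $m_i=b_i+g_i(4X_i+2a_i-1)$.

The terms of $K^\circ$ free of $e_i,b_i,g_i$ give $r^2$. Those containing only $e_1,b_1,g_1$ give
$$e_1X_2^2+2g_1d_1d_2^2-\big(m_1X_2+2g_1X_1+a_1(b_1+g_1)\big)d_2 .$$
This is the commutator of $r$ with
$$[r,E_1]=e_1X_2-(m_1-2g_1X_1)d_2 .\tag{3}$$
The terms with index 2 are treated in the same way. The mixed terms exceed $E_1E_2$ by
$$2g_2P_1(X_1-1)+2g_1P_2(X_2)-\tfrac12m_1m_2-\tfrac12g_1g_2+\eta_1g_2+\eta_2g_1,$$
which expands to $\Pi$. ∎

Apply the lemma with
$$(X_1,d_1,e_1)=(X,\partial_x,-x\omega_+(X)),\qquad (a_1,b_1,g_1)=(1-\alpha_1,-\beta,-\gamma),$$
$$(X_2,d_2,e_2)=(Y,\partial_y,-y\omega_-(-Y)),\qquad (a_2,b_2,g_2)=(1-\alpha_2,-\bar\beta,\bar\gamma).$$
Then $E_1=-V_+$ and $E_2=-V_-$, and comparison with (1) gives
$$H=H^\circ-\tfrac12\rho,\qquad K=K^\circ+\tfrac12|\beta|^2+\tfrac12\sigma(\kappa-1)+\tfrac14\rho(1-\kappa+2\alpha_1\alpha_2).\tag{4}$$

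### A change of representation

Let $\mathcal M=\mathbb C[y,t,t^{-1}]$. For $v\in\mathcal M$ define the entire function
$$Tv(x,y)=\frac1{2\pi\mathrm i}\oint v(t,y)\,w(t)\,e^{(t+2\gamma)x}\,\frac{dt}t,\qquad w(t)=\Big(1+\frac{2\gamma}t\Big)^{\omega_+(\alpha_1-1)/(2\gamma)} .$$
The contour is a circle in $|t|>2|\gamma|$, the branch has $w(\infty)=1$, and $w=e^{\beta/t}$ if $\gamma=0$.

On $\mathcal M$ introduce
$$\xi=\alpha_1-t\partial_t,\qquad n=\xi-Y,\qquad r=\xi Y-t\partial_y,\qquad A=r+\nu n,$$
$$\hat E=t^{-1}\omega_+(\xi),\qquad E=\hat E(\xi+\alpha_1)-2\gamma\partial_y,\qquad F=y\,\omega_-(-Y)+2\bar\gamma t,$$
where $\nu$ is a parameter. We write $O\mapsto O'$ if $OT=TO'$.

**Lemma 2.** We have
$$H\mapsto H'=n^2+2r+E-F-\rho,\qquad K\mapsto K'=r^2+[r,[r,E-F]]-EF+\pi(n),\tag{5}$$
where
$$\pi(n)=\rho n^2+(\rho(\kappa-2)+\sigma)n+|\beta|^2+\sigma(\kappa-\tfrac32)+\rho(\alpha_1\alpha_2-\kappa+\tfrac54).$$
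Moreover,
$$-\nu^3+\alpha_1\nu^2+\nu\hat H+\hat K\mapsto(A-\nu^2)(n+\nu-\alpha_1)+[A,F]+[A,\hat E]\,n+[[A,\hat E],F].\tag{6}$$

*Proof.* Clearly $\partial_x\mapsto t+2\gamma$. On functions holomorphic near the contour, integration by parts gives
$$x\mapsto t^{-1}(\xi+1-\alpha_1)+\frac{\omega_+(\alpha_1-1)}{t(t+2\gamma)} .$$
Hence $X\mapsto\xi+\hat E$. Next,
$$L_1=X^2-x\omega_+(X)=\alpha_1^2+x\big[(X+1+\alpha_1)\partial_x-\omega_+(X)\big],$$
and the bracket goes to $(t+2\gamma)(\xi+\alpha_1)$. Therefore
$$L_1\mapsto\xi^2+\hat E(\xi+\alpha_1),\qquad \tau_1=\partial_x-\gamma\mapsto t+\gamma .$$
These are the operators of Lemma 1 for the triple $(\xi,t,\hat E(\xi+\alpha_1))$, with $(a_1,b_1,g_1)=(\alpha_1,\beta,\gamma)$. The constants $g_1^2$ and $\eta_1$ are unchanged. A second application of Lemma 1, together with (4), gives (5).

With $\mathsf A=R+\nu N$, the left side of (6) is
$$(\mathsf A-\nu^2)(N+\nu-\alpha_1)-[\mathsf A,V_+]+[\mathsf A,V_-].$$
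We have $V_-\mapsto F+\rho$ and $\mathsf A\mapsto A+[A,\hat E]$, where $[A,\hat E]=(Y+\nu)\hat E-2\gamma\partial_y$. So the last term gives $[A,F]+[[A,\hat E],F]$. By (3), the first two terms equal
$$(Y+\nu)\big[L_1-\nu^2-(Y+\alpha_1)(X-\nu)\big]-\partial_y\big[(\partial_x-2\gamma)(N+\nu-\alpha_1)-2\gamma Y-\beta-\gamma\big].$$
The two brackets go to $(\xi-\nu)(n+\nu-\alpha_1)+\hat En$ and $t(n+\nu-\alpha_1)+2\gamma n$. This gives the remaining terms of (6). ∎

### Difference operators

Let $\Lambda_1=\alpha_1+\mathbb Z$ and $\Lambda_2=-\alpha_2-\mathbb Z_{\ge0}$. For $\lambda_1=\alpha_1+p\in\Lambda_1$ and $\lambda_2=-\alpha_2-q\in\Lambda_2$ put
$$h_\lambda=h_{pq}=\sum_{i=0}^q\frac{(p+\kappa)_i(-q)_i}{i!}\,y^i\,t^{q-p-i}.$$
Assume for the rest of this section that $\kappa\notin\mathbb Z$. Then $h_{pq}$ has degree exactly $q$ in $y$, so these functions form a basis of $\mathcal M$. Also $\lambda_1-\lambda_2\notin\mathbb Z$.

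Write $h^{\pm j}$ for $h=h_\lambda$ with $\lambda_j$ shifted by $\pm1$, and $j'$ for the index other than $j$. Comparison of coefficients gives $nh=(\lambda_1+\lambda_2)h$ and
$$t\partial_yh=(Y+\lambda_1)(Y+\lambda_2)h,\quad t^{-1}(Y+\lambda_j)h=(\lambda_j+\alpha_2)h^{+j},\quad \big(t-y(Y+\lambda_{j'})\big)h=h^{-j}.$$
The first relation means $rh=-\lambda_1\lambda_2h$. The third gives
$$yh=\sum_j\frac{h^{-j}}{\lambda_j-\lambda_{j'}},\qquad Fh=\sum_j\frac{\omega_-(\lambda_j)}{\lambda_j-\lambda_{j'}}\,h^{-j}.\tag{7}$$

Since $(Y+\lambda_j)h=(\xi-\lambda_{j'})h$, the first two relations and Lagrange interpolation in $\xi$ give
$$\mathcal Eh=\sum_j\frac{W(\lambda_j)}{\lambda_j-\lambda_{j'}}\,h^{+j},\tag{8}$$
where
$$W(s)=\begin{cases}(s+\alpha_1)(s+\alpha_2)\,\omega_+(s)&\text{for }\mathcal E=E,\\ (s+\alpha_2)\,\omega_+(s)&\text{for }\mathcal E=\hat E.\end{cases}$$
Operators of this form go back to [3, 4].

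Put $B=[A,F]$ and $C=[A,\mathcal E]$. They are obtained by multiplying the $j$-th terms of $F$ and $\mathcal E$ by $\lambda_{j'}-\nu$ and $\nu-\lambda_{j'}$ respectively.

**Lemma 3.** Write $W(s)\omega_-(s+1)=\sum_ku_ks^k$ and put
$$\pi_W(n)=u_4n^2+(u_3-3u_4)n+u_2-2u_3+3u_4 .$$
Then
$$[B,F]=0,\qquad [C,F]=\mathcal EF-\pi_W(n)-2u_4A-(u_3-2u_4)\nu,\qquad [[C,F],F]=-2u_4B .$$

*Proof.* The only coefficient of $[B,F]h$ that is not obviously zero belongs to the shift of both indices. With $\delta=\lambda_1-\lambda_2$, it is proportional to
$$\frac{\delta-1}{\delta(1-\delta)}+\frac{\delta+1}{\delta(\delta+1)}=0 .$$

Let $\chi(s)=(s-\lambda_1)(s-\lambda_2)=s^2-ns-r$ and
$$\Omega(s)=\frac{W(s)\omega_-(s+1)}{\chi(s)\chi(s+1)}=u_4+\frac{\Omega_1}s+\frac{\Omega_2}{s^2}+\dots$$
Here
$$\Omega_1=u_3+2u_4(n-1),\qquad \Omega_2=u_2-u_4(n^2-3n+1-2r)+2(n-1)\Omega_1 .$$

By (7) and (8), $F\mathcal E$ and $\mathcal EF$ have the same off-diagonal entries. The diagonal entry of $F\mathcal E$ is the sum of the residues of $\Omega$ at $\lambda_1,\lambda_2$. That of $\mathcal EF$ is minus the sum of its residues at $\lambda_1-1,\lambda_2-1$. Hence $[F,\mathcal E]=\Omega_1$.

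Now insert the factors $\nu-\lambda_{j'}$. The off-diagonal entries of $[C,F]$ become those of $\mathcal EF$. On the diagonal, the factor equals $s+\nu-n$ at $s=\lambda_j$ and $s+\nu-n+1$ at $s=\lambda_j-1$. Thus
$$[C,F]=\mathcal EF-\sum\operatorname{Res}\,(s+\nu-n)\Omega(s)=\mathcal EF-\Omega_2-(\nu-n)\Omega_1,$$
which is the second formula. The third follows because $[\mathcal EF,F]=-\Omega_1F=[\pi_W(n),F]$. ∎

For $\mathcal E=\hat E$ we have $u_4=0$. For $\mathcal E=E$ we have
$$u_4=\rho,\qquad u_3=\rho(\kappa+1)+\sigma,\qquad u_2=\rho(\alpha_1\alpha_2+\kappa+\tfrac14)+\sigma(\kappa+\tfrac12)+|\beta|^2,$$
so that $\pi_W$ is the polynomial $\pi$ of (5).

## 3. A quantum separation of variables

For $\nu_1=\alpha_1+p\in\Lambda_1$ and $\nu_2=-\alpha_2-q\in\Lambda_2$ define the kernel by
$$\Psi_{pq}=T\Phi_{pq},\qquad \Phi_{pq}=\mathcal Uh_{pq},\qquad \mathcal U=\Gamma(1-n)^{-1}e^F .$$
Here $\Phi_{pq}$ is a formal series of eigenvectors of $n$ with decreasing eigenvalues. With $m=p-q$ and $G_j=T(t^{-j})$,
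$$\Psi_{pq}=\sum_{i=0}^q\sum_{k,l\ge0}\frac{(p+\kappa)_i(-q)_i}{i!}\;\frac{(2\bar\gamma)^k\prod_{s=0}^{l-1}\omega_-(-\alpha_2-i-s)}{k!\,l!\,\Gamma(1+k+l-m-c)}\;y^{i+l}G_{m+i-k}(x).\tag{9}$$

For $\gamma=0$ this is a finite sum of products of Bessel functions:
$$\Psi_{pq}=\mathcal I_{-m-c}(\bar\beta y)\sum_{i=0}^q\frac{(p+\kappa)_i(-q)_i}{i!}\,y^ix^{m+i}\,\mathcal I_{m+i}(\beta x),\qquad \mathcal I_\mu(z)=z^{-\mu/2}I_\mu(2\sqrt z).$$

**Convergence.** Fix a compact subset of $\mathbb C^2$. Let $M$ denote various constants, and put $j_\pm=\max(\pm j,0)$ and $\mu=m-k-l$.

- Cauchy's estimate gives $|G_j|\le M^{1+|j|}/j_+!$.
- We have $|\Gamma(1-\mu-c)|^{-1}\le M^{1+|\mu|}\mu_+!/\mu_-!$.
- The remaining coefficients in (9) are at most $M^{1+|p|+q+k+l}\,i!$.

Since $m+i-k\ge\mu+i$ and
$$\frac{i!\,\mu_+!}{\mu_-!\,(\mu+i)_+!}\le\frac{2^i}{(\mu+i)_-!}\le\frac{2^i}{(k+l-p)_+!},$$
each term is at most $M^{1+|p|+q+k+l}/(k+l-p)_+!$. So $\Psi_{pq}$ is entire, Lemma 2 may be applied termwise, and on compact sets
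$$|\Psi_{pq}|\le M^{1+|p|+q}.\tag{10}$$

Let $S$ be the shift $(SQ)(\nu)=Q(\nu+1)$, and put $\Theta=\nu^2-\omega_-(\nu)S^{-1}$.

**Theorem 1.** For all $\kappa>0$, $c\in\mathbb R$ and $\beta,\gamma\in\mathbb C$, the kernel satisfies both of the following equations in each of the variables $\nu=\nu_1$ and $\nu=\nu_2$:
$$\Big[\Theta^2-H\Theta+K+\rho\nu(\nu+\kappa-1)+\sigma\nu-(\nu+\alpha_1)(\nu+\alpha_2)\omega_+(\nu)S\Big]\Psi=0,\tag{11}$$
$$\Big[-\nu^3+\alpha_1\nu^2+\nu\hat H+\hat K+(\nu+\alpha_2)\omega_+(\nu)S+(\nu-\alpha_1)\omega_-(\nu)S^{-1}\Big]\Psi=0.\tag{12}$$
The coefficient of $S$ vanishes at the endpoint of $\Lambda_2$, so the equations are closed on $\Lambda_1\times\Lambda_2$.

*Proof.* By continuity we may assume $\kappa\notin\mathbb Z$. Fix $j$, set $\nu=\nu_j$ in $A,B,C$, and write $\Phi^\pm=S^{\pm1}\Phi$. For $h=h_{pq}$,
$$Ah=\nu^2h,\qquad Bh=-\omega_-(\nu)h^{-j},\qquad Ch=W(\nu)h^{+j}.$$

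Lemma 3 gives
$$Ae^F=e^F(A+B),\qquad Be^F=e^FB,\qquad (C-[C,F])e^F=e^F(C+u_4B).$$
Since $B$ lowers $n$ by one and $C$ raises it by one,
$$B\,\Gamma(1-n)^{-1}=-n\,\Gamma(1-n)^{-1}B,\qquad Cn\,\Gamma(1-n)^{-1}=-\Gamma(1-n)^{-1}C .$$
Together these yield
$$A\Phi=\Theta\Phi=\nu^2\Phi-\omega_-(\nu)\Phi^-,\qquad B\Phi=\omega_-(\nu)\,n\Phi^-,\tag{13}$$
$$(Cn+[C,F])\Phi=-W(\nu)\Phi^++u_4\,\omega_-(\nu)\Phi^- .\tag{14}$$

Take $\mathcal E=\hat E$. By (13) and (14), the right side of (6) sends $\Phi$ to
$$-(\nu-\alpha_1)\omega_-(\nu)\Phi^--W(\nu)\Phi^+.$$
This proves (12).

Now take $\mathcal E=E$. The double commutator with $r$ multiplies the $j$-th terms of $E$ and $F$ by $\lambda_{j'}^2$. Therefore
$$[r,[r,E]]=EA-Cn,\qquad [r,[r,F]]=FA+Bn .$$
By (5) and Lemma 3,
$$K'-H'A=\big\{r^2-(n^2+2r)A-Bn\big\}-(Cn+[C,F])-\rho A-(u_3-2\rho)\nu .\tag{15}$$

Applying $\Theta$ to $\Theta\Phi=(r+\nu n)\Phi$ gives $\Theta^2\Phi=A^2\Phi+\omega_-(\nu)n\Phi^-$. Also
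$$A^2+r^2-(n^2+2r)A=n^2(\nu^2-A),\qquad Bn=(n+1)B .$$
By (13), the braces in (15) therefore send $\Phi$ to $-\Theta^2\Phi$. By (13) and (14), the other terms send it to
$$W(\nu)\Phi^+-\big(\rho\nu^2+(\rho(\kappa-1)+\sigma)\nu\big)\Phi .$$
This proves (11). ∎

**Commutativity.** We use the argument of [12]. Each equation has the form $\mathcal D_j\Phi=\mathcal P_j\Phi$, where $\mathcal P_j$ is a scalar difference operator in $\nu_j$ and $\mathcal D_j$ is $K'-H'\Theta_j$ or $\hat K'+\nu_j\hat H'$. Hence $[\mathcal D_1,\mathcal D_2]\Phi=0$. By (13) this means
$$[H',K']\,n\Phi=0,\qquad [\hat H',\hat K']\,\Phi=0 .$$
For $c,\kappa\notin\mathbb Z$, the leading terms of $\Phi_{pq}$ and of $n\Phi_{pq}$ are nonzero multiples of $h_{pq}$. So both commutators vanish on $\mathcal M$. Thus $[H,K]$ and $[\hat H,\hat K]$ annihilate all $y^iG_j(x)$. Since $G_j=x^j/j!+O(x^{j+1})$ for $j\ge0$, these differential operators are zero. Continuity gives all parameter values.

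**Factorization.** Define the (antilinear) separating transform of $f\in\mathcal H$ by
$$\tilde f(\nu_1,\nu_2)=(\Psi_{pq},f).$$
From now on assume
$$\kappa\notin\mathbb Z,\qquad c\notin\{1,2,3,\dots\},\qquad \omega_+\ne0\ \text{ on }\Lambda_1\cup\Lambda_2 .\tag{16}$$
For $\gamma=0$ the last condition is just $\beta\neq0$. The condition on $c$ loses nothing for the Kowalevski gyrostat, because the reflection $x\leftrightarrow y$ replaces $(c,\beta,\gamma)$ by $(-c,\bar\beta,-\bar\gamma)$.

**Theorem 2.** Let $f$ be a joint eigenfunction of $(H,K)$, or of $(\hat H,\hat K)$. Then
$$\tilde f(\nu_1,\nu_2)=Q_1(\nu_1)\,Q_2(\nu_2),$$
where $Q_j$ is a nonzero solution on $\Lambda_j$ of (11), or of (12), with the operators replaced by their eigenvalues. Both factors decay faster than any exponential. Up to a constant, $Q_2$ is the only exponentially bounded solution on $\Lambda_2$.

*Proof.* The operators are symmetric, so $\tilde f$ satisfies the scalar equation in each variable. It is exponentially bounded by (10). It is nonzero by Theorem 3 below, whose proof is independent of this one.

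In both equations the coefficient of $Q(\nu)$ has higher degree in $\nu$ than the other coefficients. So for large $|\nu|$ every solution satisfies
$$|Q(\nu)|\le\frac M{|\nu|}\max_{d\in\{1,-1,-2\}}|Q(\nu+d)|.\tag{17}$$
For an exponentially bounded solution, iterating (17) about $|\nu|/4$ times gives the claimed decay.

Given two such solutions on $\Lambda_2$, take a nontrivial linear combination $Q$ that vanishes at a point $\nu_*$ far to the left. Then (17) gives
$$\sup_{\nu\le\nu_*}|Q|\le\tfrac12\sup_{\nu\le\nu_*}|Q|<\infty,$$
so $Q=0$ for $\nu\le\nu_*$. By (16), the coefficient of $S$ does not vanish on $\Lambda_2$ except at its endpoint. Hence $Q=0$ everywhere.

All the functions $\tilde f(\nu_1,\cdot)$ are therefore multiples of one solution $Q_2$. The coefficient $Q_1(\nu_1)$ solves the equation in $\nu_1$ and is exponentially bounded. ∎

## 4. Classical limit

Take $\gamma=0$ and $\beta=b/2$ real, and pass to classical symbols. The parameter $\kappa$ is of order $\hbar$ and drops out. With $J_-=J_1-\mathrm iJ_2$ and $x_-=y$,
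$$t=-\frac{J_-}{2x_3},\qquad \xi=xt+\frac c2-\frac\beta t,\qquad n=J_3+c+\frac{bx_3}{J_-},\qquad B=\beta\big(y(\xi-\nu)-t\big).$$
Put $\nu=uv/(2\mathrm i)$ and $S^{-1}=-b/(2u^2)$. The second relation in (13) becomes
$$v=\frac{\mathrm i}u\Big(c+\frac{x_3(J_-^2+2bx_-)}{x_-J_-}\Big)+\frac{\mathrm i\,b\,n}{x_-u^3}.$$
Eliminating $\nu$ from the first relation gives
$$(J_-^2+2bx_-)\,u^4+\Big[2bn\Big(x_3J_--x_-J_3+\frac{bx_3x_-}{J_-}\Big)+b^2x_-^2\Big]u^2+b^2n^2=0 .$$

These are exactly the equations $v=A(u)$ and $B(u)=0$ that define the separation variables in [1, Section 3]. Equations (11) and (12) become the two spectral curves of [1] at zero area integral. If $H_*,K_*,\hat H_*,\hat K_*$ denote the integrals used there, then
$$2H=H_*,\qquad 16K=H_*^2-4K_*,\qquad 4\hat H=\hat H_*,\qquad 4\hat K=\hat K_*-\tfrac c2\hat H_* .$$

## 5. Inverse problem

Let $v=y^it^{-j}$, with $i\ge0$. Since $t^{-j}=h_{j0}$, repeated use of (7) gives finite expansions
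$$F^kv=\sum_{p,q}c^{ijk}_{pq}\,h_{pq}.$$

**Theorem 3.** Under (16), the transform $f\mapsto\tilde f$ is injective on $\mathcal H$. For $j\le0$, and for all $j$ if $c\notin\mathbb Z$,
$$(y^iG_j,f)=\Gamma(1+i-j-c)\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{p,q}c^{ijk}_{pq}\,(\Psi_{pq},f).\tag{18}$$

*Proof.* We have $\mathcal Ue^{-F}v=v/\Gamma(1+i-j-c)$, and the gamma factor is finite in the stated cases. On the disc $|TF^dv|\le M^{d+1}d!$. Hence the double series
$$\sum_{k,l\ge0}\frac{(-1)^k\,TF^{k+l}v}{k!\,l!\,\Gamma(1+k+l+i-j-c)}$$
converges absolutely and uniformly. Summing first over $l$ and pairing with $f$ gives (18).

The function $\varphi_i(t)=(y^ie^{(t+2\gamma)x},f)$ is entire. By the definition of $T$,
$$w(t)\varphi_i(t)=\sum_{j\in\mathbb Z}(y^iG_j,f)\,t^j,\qquad |t|>2|\gamma| .\tag{19}$$
If $\tilde f=0$, then (18) shows that $w\varphi_i$ extends to an entire function. If $\varphi_i\not\equiv0$, then $w$ extends meromorphically to $\mathbb C$.

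This is impossible. For $\gamma\ne0$, the exponent of $w$ is not an integer because $\omega_+\ne0$ on $\Lambda_1$. For $\gamma=0$, we have $w=e^{\beta/t}$ with $\beta\ne0$. So every $\varphi_i$ vanishes. Then $f$ is orthogonal to all polynomials, and $f=0$. ∎

For $c\notin\mathbb Z$, formulas (18) and (19) recover all polynomial moments of an eigenfunction explicitly from $Q_1Q_2$.

**Corollary.** Under (16), the joint spectrum of $(\hat H,\hat K)$ in $\mathcal H$ is simple. So is that of $(H,K)$ if $\kappa+c\notin\mathbb Z$. In particular, for the Kowalevski top on $L^2(S^2)$, with $c=\gamma=0$ and $b\ne0$, each joint eigenvalue occurs at most once in each parity class.

*Proof.* In these cases the coefficient of $S$ has no zero on $\Lambda_1$. The uniqueness argument of Theorem 2 then applies to $Q_1$ as well. So the eigenvalues determine $\tilde f$ up to a constant, and Theorem 3 applies. ∎

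## 6. Concluding remarks

The kernel (9) quantizes the transformation of [1] and extends it by the parameters $\gamma$ and $\kappa$. It reduces the Kowalevski gyrostat to the four-term equation (11) and the Goryachev–Chaplygin gyrostat to the three-term equation (12). The separation equations hold for all parameters, while factorization and injectivity are proved under (16).

All results concern zero area integral. We do not claim that the transform is unitary. The existence of decaying solutions $Q_1,Q_2$ is proved to be necessary for a joint eigenvalue, and we do not claim that it is sufficient.
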